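# Primordial waves and condensed particles cannot replace dark energy

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu (2020) proposed that dark energy is the sum of the primordial gravitational waves (GWs), and that dark matter consists of heavy bosons, called x particles, which may be free or condensed. We test this proposal in classical general relativity, with no symmetry, no background metric, and no limit on the amplitude or wavelength of the waves. A condensate violates the strong energy condition, but we show that a change of metric and weight restores gravitational focusing exactly. This gives a sharp inequality between the four-volume of an epoch, its duration, and the densities at its two ends. The inequality holds for all solutions if and only if the scalar potential obeys an explicit condition, which a field of any mass obeys up to an amplitude of 2.34 reduced Planck masses. Below this amplitude, GWs, black holes, normal matter and bosons heavier than about $10^{-30}$ eV cannot follow the ΛCDM expansion from redshift 1 to today within 0.7%. The method also gives a big-bang theorem with no mass-dependent threshold.

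## 1. Introduction

Most of the energy in the standard cosmological model belongs to two unidentified components. Liu (2020) suggested an early origin for both. Dark energy would be the integrated spectrum of primordial GWs, and dark matter would be x particles in the form of a gas, a Bose–Einstein condensate (BEC), or black holes. That paper gives no dynamical test of whether such a universe can accelerate.

Short, weak GWs behave as radiation (Isaacson 1968; Burnett 1989). Green and Wald (2011) proved that their effective stress tensor is traceless, in a limit where the metric perturbation vanishes and its derivatives stay bounded. Buchert et al. (2015) disputed the relevance of these assumptions. Mondino, Ryborz and Sämann (2026) showed, with no derivative bounds, that the strong energy condition (SEC) survives uniform limits of uniformly globally hyperbolic metrics. These theorems concern limits and give no bound at finite amplitude. The exact bound $Ht\le1$ for irrotational dust (Räsänen 2006) does not exclude ΛCDM, which has $Ht\approx0.96$ today.

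The condensate is a further obstacle. Its timelike Ricci curvature can be as negative as minus the local dark matter density, which in a halo far exceeds the dark energy density. The SEC returns after averaging over homogeneous oscillations (Turner 1983). Brown, Fewster and Kontou (2018) derived averaged inequalities for inhomogeneous fields, but their singularity theorem needs an expansion threshold that grows with mass times amplitude. Graf et al. (2022) use volume averages together with a pointwise curvature bound.

Here we prove an exact inequality for the whole model. Its proof uses Lorentzian optimal transport (Suhr 2018; McCann 2020) and the Jacobi field method of Cordero-Erausquin, McCann and Schmuckenschläger (2001). The closest geometric results are the isoperimetric inequality of Cavalletti and Mondino (2024), which involves the area of one hypersurface, and the spacelike Brunn–Minkowski inequality of Ketterer et al. (2026). Both assume a lower bound on the timelike Ricci curvature. Our inequality uses the densities at both ends, which lets it detect acceleration, and it does not depend on how negative the condensate makes that curvature.

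## 2. X particles and waves in an inhomogeneous universe

### (1) x particles as attractive matter

We set $8\pi G=c=\hbar=1$ and use the signature $(-,+,+,+)$. Let $(M,g)$ be a smooth, globally hyperbolic, four-dimensional spacetime. The condensate is a smooth field $\varphi:M\to\mathbb R^k$ with a smooth potential $V$; a complex field has $k=2$. The equations are

$$
\mathrm{Ric}=\sum_A d\varphi^A\otimes d\varphi^A+Vg+\mathcal T,\qquad \Box\varphi=\partial V, \tag{1}
$$

where $\partial$ is the gradient in field space.

The tensor $\mathcal T$ is the trace-reversed stress tensor of all other matter. We assume that $\mathcal T(u,u)\ge0$ for timelike $u$. This covers free x particles, baryons, radiation and massive vector bosons. GWs and black holes are part of $g$, so they are included at full nonlinearity.

Define

$$
\chi=\sqrt{2/3}\,|\varphi|,\qquad C=\cosh\chi,\qquad \omega=\tfrac32\ln C,\qquad \tilde g=e^{2\omega}g=C^3g .
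$$

Our condition on the potential is

$$
\frac{\tanh\chi}{\chi}\;\varphi\cdot\partial V\ \ge\ V, \tag{V}
$$

with $\tanh\chi/\chi=1$ at $\chi=0$. The usual BEC potential is

$$
V=\tfrac12m^2|\varphi|^2+\tfrac14\lambda|\varphi|^4,\qquad\lambda\ge0. \tag{2}
$$

It has $\varphi\cdot\partial V\ge2V\ge0$, so (V) holds when $2\tanh\chi\ge\chi$. This includes $|\varphi|\le2.34$, for every $m$ and $\lambda$. A positive cosmological constant violates (V) at $\varphi=0$.

**Lemma 1.** *Let $\gamma$ be a timelike $\tilde g$-geodesic with $\tilde g$-proper time $\sigma$, along which (V) holds. Let $j(\sigma)>0$ be the $\tilde g$-volume element of the cross-section of a hypersurface-orthogonal geodesic congruence containing $\gamma$. Then*

$$
b=(C^{-3}j)^{1/3}
$$

*is a concave function of the parameter $s$ defined by $ds=C^{-2}d\sigma$.*

*Proof.* Let a prime denote $d/d\sigma$. The Raychaudhuri equation for $\tilde\theta=j'/j$ gives $\tilde\theta'\le-\tilde\theta^2/3-\widetilde{\mathrm{Ric}}(\gamma',\gamma')$. Put $\Theta=\tilde\theta-2\omega'$. Then $db/ds=C^2b\,\Theta/3$, and

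$$
\frac{d^2b}{ds^2}=\frac{C^4b}{3}\Big(\Theta'+\frac{\Theta^2}{3}+\frac43\omega'\Theta\Big)\le-\frac{C^4b}{3}\,Q, \tag{3}
$$

where

$$
Q=\widetilde{\mathrm{Ric}}(\gamma',\gamma')+2\omega''+\tfrac43\omega'^2 .
$$

The conformal transformation laws are

$$
\widetilde{\mathrm{Ric}}=\mathrm{Ric}-2\nabla^2\omega+2\,d\omega\otimes d\omega-\big(\Box\omega+2g(\nabla\omega,\nabla\omega)\big)g,
$$

$$
\tilde\nabla^2\omega=\nabla^2\omega-2\,d\omega\otimes d\omega+g(\nabla\omega,\nabla\omega)\,g .
$$

Since $\omega''=\tilde\nabla^2\omega(\gamma',\gamma')$, the terms in $\nabla^2\omega$ cancel in $Q$. With the $g$-unit vector $u=e^\omega\gamma'$ we find

$$
e^{2\omega}Q=\mathrm{Ric}(u,u)-\tfrac23(u\omega)^2+\Box\omega .
$$

Complete $u$ to a $g$-orthonormal frame $u,e_1,e_2,e_3$. Equations (1) and the chain rule give

$$
\begin{aligned}
e^{2\omega}Q={}&\mathcal T(u,u)+(\partial\omega\cdot\partial V-V)+\sum_i\partial^2\omega(e_i\varphi,e_i\varphi)\\
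&+\big(I-\tfrac23\,\partial\omega\otimes\partial\omega-\partial^2\omega\big)(u\varphi,u\varphi).
\end{aligned} \tag{4}
$$

Here $\partial\omega=(\tanh\chi/\chi)\varphi$, so the second term is nonnegative by (V). The matrix $\partial^2\omega$ has radial eigenvalue $\operatorname{sech}^2\chi$ and transverse eigenvalue $\tanh\chi/\chi$, both positive. The matrix in the last term has radial eigenvalue $1-\tanh^2\chi-\operatorname{sech}^2\chi=0$ and transverse eigenvalue $1-\tanh\chi/\chi\ge0$. Hence $Q\ge0$. ∎

The quantity $Q$ is the Bakry–Émery curvature of synthetic dimension 1, and inequality (3) is known (Wylie and Yeroshkin 2016; Woolgar and Wylie 2018). The cancellation of the Hessian is familiar from warped compactifications (De Luca and Tomasiello 2021). The new step is the choice of $\omega$, which turns the virial argument into the pointwise identity (4).

### (2) x particles, waves and dark energy

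Let $S_1,S_2$ be smooth, compact, acausal spacelike hypersurfaces, possibly with boundary. The epoch between them is the compact set

$$
D=J^+(S_1)\cap J^-(S_2).
$$

If $S_2$ lies outside all black holes, so does $D$.

A family of *tracers* is a finite measure $P$ on future-directed timelike curves from $S_1$ to $S_2$. Tracers need not be geodesic, and they need not gravitate. Let $\mu_i$ be the distribution of their endpoints on $S_i$, and let $dA$ be the volume element of $S_i$. We take constants $v_1,v_2>0$ such that

$$
d\mu_i\le v_i^{-1}C^{3/2}\,dA. \tag{5}
$$

Since $C\ge1$, it is enough that the number density on $S_i$ be at most $1/v_i$. Put

$$
F(v_1,v_2)=\tfrac14\big(v_1+v_1^{2/3}v_2^{1/3}+v_1^{1/3}v_2^{2/3}+v_2\big),\qquad \kappa=\frac{F(v_1,v_2)}{\min(v_1,v_2)} .
$$

Thus $F$ is the time average of $a^3$ when a scale factor $a$ changes linearly from $v_1^{1/3}$ to $v_2^{1/3}$.

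**Theorem 1.**

*(i) If (V) holds on $D$, every family of tracers satisfying (5) obeys*

$$
F(v_1,v_2)\int dP\int C^{3/2}d\tau\ \le\ \int_D\cosh\chi\,\big(1+\kappa\sinh^2\chi\big)\,d\mathrm{vol}_g , \tag{6}
$$

*where $\tau$ is the $g$-proper time along a tracer.*

*(ii) If (V) fails at some field value, then some solution of (1) violates (6).*

*(iii) Equality occurs in vacuum for every ratio $v_2/v_1$. It also occurs for one field with $V=V_0\sinh(\sqrt{2/3}\,\varphi)$, at every amplitude.*

For $\varphi=0$, the theorem says that the four-volume per tracer is at least that of a coasting universe with the same duration and end densities. An accelerating universe has less.

*Proof of (i).* We replace the tracers by non-crossing geodesics that last at least as long on average, and apply Lemma 1 to each. Throughout the proof, geometric notions refer to $\tilde g$.

*Step 1: an optimal pairing.* Let $d(p,q)$ be the time separation, equal to zero unless $q$ is in the chronological future of $p$. By global hyperbolicity, $d$ is continuous, and positive values are attained by maximizing geodesics (O'Neill 1983, Chapter 14).

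Let $\pi_0$ be the joint distribution of the tracer endpoints. A tracer has length $\int C^{3/2}d\tau\le d(p,q)$, so it suffices to bound $F\int d\,d\pi_0$. Condition (5) reads $d\mu_i\le v_i^{-1}C^{-3}d\tilde A$.

Fix $\delta>0$ and put $d_\delta=\max(d,\delta)$. Kantorovich duality for a continuous cost on compact spaces (Villani 2009, Theorem 5.10) gives a measure $\pi$ that maximizes $\int d_\delta\,d\pi$ among measures with marginals $\mu_1,\mu_2$. It also gives continuous functions $f$ on $S_1$ and $h$ on $S_2$ with

$$
f(p)=\max_q\,[d_\delta(p,q)-h(q)],\qquad f(p)+h(q)=d_\delta(p,q)\ \text{ on }\operatorname{supp}\pi . \tag{7}
$$

We claim that $f$ is locally semiconvex in the interior of $S_1$. Consider the maximizing geodesics $[0,1]\to M$ from $S_1$ to $S_2$ of length at least $\delta$. Their initial velocities are bounded, since otherwise a limiting direction would give a future-inextendible causal geodesic imprisoned in $D$. By continuity of $d$, they form a compact family.

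Move the initial point of such a geodesic in a chart, with a cutoff along the curve. The length of the deformed curve is a smooth function that touches $d(\cdot,q)$ from below, and its Hessian is bounded uniformly over the family. By (7), $f$ is touched from below at each point by such a function, up to an additive constant, or by a constant. This proves the claim.

By Alexandrov's theorem (Villani 2009, Theorem 14.25), there is a Borel set $G$ of full measure in the interior of $S_1$ at whose points $f$ has a second-order expansion and $df$ has a first-order expansion. Below we use the area formula for maps that are differentiable relative to a Borel set. It applies because such maps are Lipschitz on each of countably many pieces (Federer 1969, 3.1.8 and 3.2.5).

*Step 2: the rays.* Let $\Gamma$ consist of the pairs $(p,q)\in\operatorname{supp}\pi$ with $p\in G$, $q$ interior to $S_2$, and $d(p,q)>\delta$. Take such a pair and a maximizing unit-speed geodesic $\gamma:[0,L]\to M$ joining it. By (7), $\gamma$ maximizes

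$$
\text{length}-f(\text{initial point}) \tag{8}
$$

among timelike curves from $S_1$ to $q$. The first variation gives

$$
\gamma'(0)=U(p):=\nabla f+\sqrt{1+|\nabla f|^2}\;\nu ,
$$

where $\nabla f$ is the gradient within $S_1$ and $\nu$ is the future unit normal. Thus $p$ determines $\gamma$. It also determines $q$, because $S_2$ is acausal. So $\Gamma$ is the graph of a map $Y$ on a Borel set $E\subset G$. We call these geodesics rays.

Distinct rays have disjoint interiors. Indeed, suppose that the rays from $p$ to $q$ and from $\hat p$ to $\hat q$ share an interior point. If their tangents agree there, they coincide, since $S_1$ and $S_2$ are acausal. Otherwise, exchanging their final parts produces two broken curves, which are not maximizing. Then

$$
d(p,\hat q)+d(\hat p,q)>d(p,q)+d(\hat p,\hat q)=f(p)+h(q)+f(\hat p)+h(\hat q),
$$

which contradicts (7).

*Step 3: no focal point inside a ray.* The map $\Phi(p,\sigma)=\exp_p(\sigma U(p))$ is differentiable relative to $G$. Its derivatives along an orthonormal basis of $T_pS_1$ are three Jacobi fields. Let $j(\sigma)$ be the volume spanned by their components normal to $\gamma$. This is also the absolute Jacobian of $\Phi$.

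Choose a smooth function on $S_1$ with the same second-order expansion as $f$ at $p$. By the method of characteristics, extend it near $p$ to a function $\psi$ whose gradient is a future unit timelike field. Then $\tilde\nabla\psi(p)=U(p)$ and $\tilde\nabla^2\psi(U,\cdot)=0$. The normal Jacobi fields above satisfy $Z'(0)=\tilde\nabla_{Z(0)}\tilde\nabla\psi$. They are therefore those of the congruence orthogonal to the level surface of $\psi$ through $p$.

The second variation of (8) is $-\mathcal I(Z)$, where $Z$ is the normal part of the variation field and

$$
\mathcal I(Z)=\int_0^L\Big(|Z'|^2-\tilde g\big(\tilde R(Z,\gamma')\gamma',Z\big)\Big)d\sigma+\tilde\nabla^2\psi\big(Z(0),Z(0)\big).
$$

The terms containing the acceleration of the initial point cancel, because $\gamma'(0)=\tilde\nabla\psi$. Every piecewise smooth normal field with $Z(L)=0$ occurs, since $T_pS_1$ projects onto $U^\perp$. Hence $\mathcal I\ge0$ on these fields.

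If $j(\sigma_0)=0$ with $0<\sigma_0<L$, a nonzero Jacobi field of the congruence vanishes at $\sigma_0$. Extended by zero, it has $\mathcal I=0$. It therefore minimizes $\mathcal I$ and can have no corner. This forces $Z'(\sigma_0)=0$, so $Z\equiv0$, a contradiction. Thus $j>0$ on $(0,L)$, and Lemma 1 applies.

*Step 4: the two ends.* Let $d\mu=\varrho\,d\tilde A$ be the first marginal of $\pi|_\Gamma$, and discard from $E$ the points where $\varrho=0$. Define the weighted volume per tracer along a ray by

$$
W=C^{-3}j/\varrho .
$$

At the start, $j(0)=|\tilde g(U,\nu)|\ge1$. Also $\varrho\le C^{-3}/v_1$, because $\mu\le\mu_1$. Hence $W(0)\ge v_1$ almost everywhere.

Rays meet $S_2$ transversally, so $Y$ is differentiable relative to $E$. Its derivatives differ from the Jacobi fields at $L$ by multiples of $\gamma'(L)$. With $\nu_2$ the unit normal to $S_2$, this gives

$$
j(L)=|\tilde g(\gamma'(L),\nu_2)|\operatorname{Jac}Y\ge\operatorname{Jac}Y .
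$$

For every Borel set $B\subset E$, the area formula and (5) yield

$$
\int_B W(L)\,d\mu\ge\int_{Y(B)}C^{-3}d\tilde A\ge v_2\,\mu_2(Y(B))\ge v_2\,\mu(B).
$$

Hence $W(L)\ge v_2$ almost everywhere.

*Step 5: summing over rays.* Let $s_*$ be the range of $s$ along a ray. By Lemma 1 and continuity, $W^{1/3}$ is concave on $[0,s_*]$. Therefore

$$
\int W\,ds\ge s_*F,\qquad W\ge\min(v_1,v_2)=F/\kappa .
$$

Since $L=s_*+\int(C^2-1)\,ds$, it follows that

$$
FL\le\int W\,[1+\kappa(C^2-1)]\,ds=\int_0^LW\,C^{-2}(1+\kappa\sinh^2\chi)\,d\sigma .
$$

Integrate this against $\mu$. The map $\Phi$ is injective on the ray interiors, its image lies in $D$, and $C^{-3}d\mathrm{vol}_{\tilde g}=C^3d\mathrm{vol}_g$. By the area formula, $F\int_\Gamma d\,d\pi$ is at most the right side of (6).

Finally, $d_\delta=\delta$ at $\pi$-almost every point outside $\Gamma$. With $N$ the total mass of $P$,

$$
\int d\,d\pi_0\le\int d_\delta\,d\pi\le\int_\Gamma d\,d\pi+\delta N .
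$$

Letting $\delta\to0$ proves (6). ∎

*Proof of (ii) and (iii).* Take the Friedmann solution with $\mathcal T=0$ and data $\varphi=\varphi_0$, $\dot\varphi=0$, $\dot a=0$ at $t=0$. Its slices can be chosen compact, with curvature $V(\varphi_0)/3$ at $t=0$. The solution is even in $t$.

Put $w=C^{3/2}a^3$. Use comoving tracers, with $N$ the comoving volume, between the slices $t=\pm t_*$. Then $v_1=v_2=w(t_*)$ and $\kappa=1$, so (6) becomes

$$
w(t_*)\int_{-t_*}^{t_*}C^{3/2}dt\le\int_{-t_*}^{t_*}w\,C^{3/2}dt . \tag{9}
$$

At $t=0$ the field equations give $3\ddot a/a=V$ and $\ddot\varphi=-\partial V$, so

$$
\frac{d^2}{dt^2}\ln w=V-\partial\omega\cdot\partial V .
$$

If (V) fails at $\varphi_0$, then $w$ has a strict local minimum at $t=0$, and (9) fails for small $t_*$. This proves (ii).

For one field with the sinh potential, every term in (4) vanishes along the comoving lines. These are shear-free $\tilde g$-geodesics, so (3) is an equality. Thus $w^{1/3}$ is affine in $s$, and it is constant by time symmetry. Then (9) is an equality for any $\varphi_0$.

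In vacuum, take the Milne universe $a\propto|t|$ with compact hyperbolic slices, or a static flat torus when $v_1=v_2$. Equality follows from the definition of $F$. ∎

### (3) Comparison with the ΛCDM expansion

Let $a(t)>0$ be a target expansion history on $[t_1,t_2]$, and put $T=t_2-t_1$. We say that a solution *follows $a$ within $\varepsilon$* if it contains surfaces $S_1,S_2$ and tracers of total mass $N>0$ such that:

- (a) the number density on $S_i$ is at most $(1+\varepsilon)/a(t_i)^3$;
- (b) the mean proper time of the tracers is at least $(1-\varepsilon)T$;
- (c) $\mathrm{vol}_g(D)/N\le(1+\varepsilon)\int_{t_1}^{t_2}a^3dt$.

A Friedmann universe with compact slices follows its own scale factor with $\varepsilon=0$. For infinite flat slices, $\varepsilon\to0$ on large balls.

Natural tracers are the flow lines of a conserved current of density $n$, such as the photon number current of the microwave background. Between compact Cauchy surfaces, $\mathrm{vol}_g(D)/N$ is then the mean of $\int d\tau/n$ over the flow lines. Conditions (a)–(c) involve no derivative of the metric, and they restrict the interior of the epoch only through two averages.

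Define

$$
R=\frac{\int_{t_1}^{t_2}a^3dt}{T\,F(a(t_1)^3,a(t_2)^3)},\qquad
\delta_x=\big\langle\cosh\chi\,(1+\kappa\sinh^2\chi)-1\big\rangle ,
$$

where $\langle\cdot\rangle$ is the four-volume average over $D$. If $\ddot a>0$ on the interval, then $a$ lies below its chord and $R<1$.

**Corollary.** *If (V) holds on $D$ and the solution follows $a$ within $\varepsilon$, then*

$$
\frac{1-\varepsilon}{(1+\varepsilon)^2}\le R\,(1+\delta_x). \tag{10}
$$

*In particular, take the potential (2), with $|\varphi|\le2.34$ on $D$, $\langle V\rangle\le10H_0^2$ and $m\ge800H_0$. Then no solution follows flat ΛCDM with $\Omega_m=0.3$, from redshift 1 to 0, within $\varepsilon=0.007$.*

*Proof.* Apply (6) with $v_i=a(t_i)^3/(1+\varepsilon)$ and use $C\ge1$. This gives (10).

For ΛCDM we may normalize $a^3=\sinh^2y$, with $y\propto t$. The end values are $7/24$ and $7/3$, so $F=35/32$ and $\kappa=15/4$. The range of $y$ is

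$$
\Delta y=\operatorname{arsinh}\sqrt{7/3}-\operatorname{arsinh}\sqrt{7/24}=0.69318\ldots
$$

Direct integration gives

$$
R=\frac{32}{35}\left[\frac{\sqrt{70}/3-\sqrt{217}/24}{2\Delta y}-\frac12\right]<0.9773 .
$$

The function averaged in $\delta_x$ is a power series in $|\varphi|^2$ with nonnegative coefficients and no constant term. Its ratio to $|\varphi|^2$ is therefore increasing, and at $|\varphi|=2.34$ this ratio is less than 27. Hence

$$
\delta_x\le27\langle|\varphi|^2\rangle\le54\langle V\rangle/m^2<8.5\times10^{-4}.
$$

The right side of (10) is below $0.9782$. At $\varepsilon=0.007$, the left side exceeds $0.9792$. ∎

These hypotheses are mild. The potential $V$ never exceeds the energy density of the condensate, and the total ΛCDM density in this epoch is at most $9.3H_0^2$. The mass $800H_0$ is about $1.2\times10^{-30}$ eV. For the masses $m\gtrsim1$ GeV considered by Liu (2020), $\delta_x<10^{-80}$, and the amplitude condition can fail only at densities above $10^{37}\,\mathrm{GeV}^4$.

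There is also a bound on the strain. Suppose that $D=[t_1,t_2]\times\mathbb T^3$ is bounded by Cauchy surfaces. Suppose that $g$ differs from the flat Friedmann metric by a matrix of operator norm at most $\varepsilon<1$ in the Friedmann orthonormal frame. Use the coordinate lines as tracers.

Compared with the Friedmann values, proper times are smaller by at most a factor $(1-\varepsilon)^{1/2}$, and slice volumes by at most $(1-\varepsilon)^{3/2}$. The four-volume is larger by at most $(1+\varepsilon)^2$. Then (6) gives

$$
\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^2\le R\,(1+\delta_x).
$$

Under the hypotheses of the Corollary, every such solution differs from the ΛCDM metric by more than 0.5% somewhere, whatever its GW spectrum.

### (4) x particles and the big bang

The model of Liu (2020) starts from a big bang. Lemma 1 shows that a sub-Planckian condensate cannot remove it.

**Theorem 2.** *Let $S$ be a smooth spacelike Cauchy surface, with future $g$-unit normal $\nu$ and expansion $\theta$. Suppose that (V) holds and $C\le C_*$ in $J^-(S)$, and that*

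$$
\theta+\frac{\tanh\chi}{\chi}\,\varphi\cdot\nu(\varphi)\ge3H_*\quad\text{on }S
$$

*for a constant $H_*>0$. Then every timelike curve in $J^-(S)$ has proper time at most $C_*^2/H_*$.*

*Proof.* Any $p\in I^-(S)$ is joined to $S$ by a longest $\tilde g$-geodesic. This geodesic is normal to $S$ and has no focal point in its interior (O'Neill 1983, Theorem 14.44).

The $\tilde g$-expansion of $S$ is $e^{-\omega}(\theta+3\nu\omega)$. For the normal congruence at $S$, we therefore have

$$
\frac1b\frac{db}{ds}=\frac{e^{\omega/3}}3(\theta+\nu\omega)\ge H_* .
$$

A positive concave function with this slope extends into the past for an $s$-interval of at most $1/H_*$. So the geodesic has $\tilde g$-length at most $C_*^2/H_*$. Since $g$-lengths do not exceed $\tilde g$-lengths, the claim follows. ∎

For the potential (2), either the age is less than $12/H_*$ or the field exceeded 2.34 in the past. This holds for arbitrarily small $H_*$ and for any mass. As the amplitude tends to zero, the bound becomes Hawking's sharp value $1/H_*$. The correction to $\theta$ is at most $\rho_x/m$ in size, where $\rho_x$ is the energy density of the condensate, so it becomes less important for heavier particles.

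## 3. Discussion and Summary

The primordial spectrum never enters the argument. Along a ray, GWs can only add shear to the Raychaudhuri equation, and shear strengthens the focusing. Averaging can produce acceleration when fast-expanding regions take over the volume (Buchert et al. 2015). The optimal pairing accounts for this, because it distributes the rays according to the prescribed densities at both ends.

The results have limits. They treat gravity and the minimally coupled condensate classically. They do not exclude vacuum energy that remains in the vacuum, since that violates (V). They constrain volumes and proper times, so a comparison with supernova distances needs a further model of light propagation.

Condition (V) is necessary and sufficient for inequality (6), but we do not claim that 2.34 is the best amplitude in Theorem 2, or that 0.7% is the best tolerance. The bouncing closed models studied by Page (1984) indicate that some limit on the amplitude is needed. The slope $\sqrt{2/3}$ also appears in the analysis of such models by Toporensky (1999).

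In summary, heavy x particles remain a possible form of dark matter, and the model retains its big bang when they condense with sub-Planckian amplitude. However, the waves and particles of the model together obey inequality (6), which the ΛCDM expansion violates by more than 2%. Within classical general relativity, that expansion requires an ingredient other than primordial GWs and heavy bosons.
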